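# Gravitational wave echoes from three-form black holes: exact solutions and a no-go theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a static spherical black hole of Einstein gravity with a three-form field can emit gravitational wave (GW) echoes. The axial wave equation is derived from the action for an arbitrary potential. On the Schwarzschild–de Sitter (Sch-dS) metric it receives no correction, so the second peak proposed in earlier work does not follow from the theory. We then construct all black hole metrics of the theory that obey the null energy condition. Among them are smooth solutions with a massive three-form, a single photon sphere and a double-peak potential. We prove that they have quasinormal modes (QNMs) of arbitrarily long lifetime, with frequencies tending to $(\ell+2+2n)/(3\sqrt3M)$ in the asymptotically flat case. They also emit a train of echoes with delay $3\sqrt3\pi M$. Finally, we prove that every hairy black hole of the theory, for any potential, has a ghost or a gradient instability in its scalar sector. Three-form hair can therefore produce GW echoes, but never without such an instability.

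## I. Introduction

A perturbed black hole relaxes through its QNMs, which are governed by the Regge–Wheeler potential and its polar counterpart [1]. If waves are reflected a second time, the ringdown is followed by echoes [2]. Black hole echoes have been obtained from a graviton mass [3], from hair with a stable photon sphere [4,5], and from gravitational decoupling [6]. Thin shells and discontinuities of the potential also reflect waves [7,8].

Three-form fields have been studied mainly in cosmology [9,10]. For black holes, Barros et al. [11] found the Sch-dS solution of the massless theory and integrated the equations numerically for several potentials. Lobo and Rodrigues [12] obtained exact black bounces by adding a scalar that is at least partly phantom. No-hair theorems, which also cover rotation, are known for free massive forms [13] and for noncanonical scalars under sign conditions on the Lagrangian [14].

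Autthisin, Ponglertsakul and Samart [15] recently reported GW echoes from a massive three-form. They added a term $\Delta V=m_A^2\mathcal A^2+\lambda(\mathcal A^2)^{-2}$, built from a Stueckelberg-invariant vector, to the Regge–Wheeler potential of Sch-dS, and evolved the resulting equation numerically. This term was postulated, and the background does not solve the massive field equations. It thus remained open whether the three-form action itself produces echoes.

In this work we answer that question for static spherical black holes and arbitrary potential. We construct exact solutions whose echoes and long-lived modes can be proved analytically, although they have no stable photon sphere. We also show that an instability of the three-form is the unavoidable price.

Several ingredients are borrowed. The quadrature for the metric and the idea of prescribing the areal radius come from scalar field theory [16] (see also [12]), where the same axial potential appears [17]. Static three-form membranes around black holes were studied in [18], and anti-de Sitter (AdS) bubbles as black hole substitutes in [19]. The AdS normal modes are known [20], and the expansion of a response function into echoes follows [21].

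Section II reviews the formalism. Section III constructs the black holes and proves the no-go theorem. Section IV treats gravitational perturbations. Section V analyzes the single-peak and double-peak cases, and Section VI concludes.

## II. The three-form field: general formalism

With $8\pi G=1$ and $F=dA$, the action is that of [11,15],

$$S=\int d^4x\sqrt{-g}\left[\frac R2-\frac1{48}F^2-V(A^2)\right],\tag{1}$$

where $V$ is smooth. We write $A_{\mu\nu\rho}=\sqrt{-g}\,\epsilon_{\mu\nu\rho\sigma}B^\sigma$ and define

$$s=B^2=-\frac{A^2}6,\qquad \chi=\nabla_\mu B^\mu,\qquad U(s)=V(-6s),\qquad w=-2U_s=12\frac{dV}{dA^2}.$$

Then $F^2=-24\chi^2$, and the field equations are

$$\nabla_\mu\chi=wB_\mu,\qquad G_{\mu\nu}=wB_\mu B_\nu-\left(ws+\tfrac12\chi^2+U\right)g_{\mu\nu}.\tag{2}$$

The null energy condition (NEC) holds when $w\ge0$. A mass term $V=\frac12m_A^2A^2$ gives $w=6m_A^2$. A Stueckelberg field that enters only through $B_\mu+\partial_\mu\pi$ can be gauged away, so that case is included.

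The three-form carries one scalar degree of freedom. On a background with radial $B$, the first of Eqs. (2) gives, to leading order in derivatives, $\delta B=\partial\delta\chi/(w+2sw_s)$ along $B$ and $\delta B=\partial\delta\chi/w$ in the other directions. Inserting this in $\chi=\nabla\cdot B$ gives the characteristic equation

$$\frac{-k_0^2+k_\perp^2}{w}+\frac{k_r^2}{w+2sw_s}=0\tag{3}$$

in an orthonormal frame. The coupling to the metric is of lower order. As in cosmology [10], there is a *ghost* where $w<0$. There is a *gradient instability* where $w>0>w+2sw_s$, since the squared radial speed is then negative.

## III. Black holes with three-form fields

### A. Metric and field equations

We take

$$ds^2=-f\,dt^2+\frac{dx^2}f+r(x)^2d\Omega^2,\qquad B=B^t(x)\,\partial_t+\zeta(x)\,\partial_x,\qquad h\equiv\frac f{r^2},$$

and a prime denotes $d/dx$. By a *black hole* we mean a region $x_h<x<x_c$ with $f>0$, bounded by a smooth horizon at $x_h$. The outer end is either a smooth cosmological horizon or an infinity at which $ws\to0$. The latter holds for flat and AdS asymptotics.

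The $t$ component of the first of Eqs. (2) is $wB_t=0$, so $B$ is radial wherever $w\neq0$. The Einstein tensor satisfies

$$G^t_t-G^x_x=\frac{2fr''}r,\qquad G^\theta_\theta-G^t_t=\frac{(r^4h')'+2}{2r^2}.$$

After a shift of $x$, Eqs. (2) therefore imply

$$r^4h'=-2x,\qquad \zeta\chi'=ws=-\frac{2fr''}r,\qquad \chi=\frac{(r^2\zeta)'}{r^2}.\tag{4}$$

Since $h$ grows from zero at the horizon, $x_h<0$, and $h$ has one critical point, a maximum at $x=0$. Hence every three-form black hole has exactly one photon sphere, and it is unstable.

We also need a convexity property. Let $B$ be radial, and put $u=\zeta/r$ and $d\sigma=dx/r^4$. Then $s=u^2/h$ and $u_\sigma=r^3\chi-3r^3r'u$. Differentiating and using Eq. (4),

$$h_{\sigma\sigma}=-2r^4,\qquad uu_{\sigma\sigma}=-r^7r''(2h+3u^2),\tag{5}$$

$$s_{\sigma\sigma}=\frac2h\left(u_\sigma-\frac{uh_\sigma}h\right)^2+\frac{2uu_{\sigma\sigma}}h-\frac{u^2h_{\sigma\sigma}}{h^2}.\tag{6}$$

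Thus $h$ is concave in $\sigma$. Wherever $r''\le0$ and $u\neq0$, the function $|u|$ is convex and $s$ is strictly convex.

### B. Black hole solutions with three-form hair

By Eq. (4), the NEC makes $r(x)$ concave. We now show that there is no other restriction on the metric.

Let $r$ be smooth, positive and concave on $[x_h,x_c)$. Let $h$ solve $r^4h'=-2x$, with $h(x_h)=0$ and $h>0$ on $(x_h,x_c)$. For $y=r^2\zeta$, Eq. (4) becomes

$$y'=r^2\chi,\qquad \chi'=-\frac{2frr''}y,\qquad y(x_h)=0,\qquad \chi(x_h)=\chi_h>0.\tag{7}$$

The ratio $y/(x-x_h)$ is the mean of $r^2\chi$ over $[x_h,x]$, and $f/(x-x_h)$ is smooth. The integrated equation for $\chi$ is therefore a contraction near $x_h$, and its solution is smooth by iteration. Since $\chi\ge\chi_h$, we have $y\ge\chi_h\int_{x_h}^xr^2dx$. So $\chi'$ is locally bounded and the solution reaches $x_c$. The one-form $B_\mu dx^\mu=(\zeta/f)dx$ is regular on the horizon.

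The main point is that the potential must be a single-valued function of $A^2$. We have $s(x_h)=0$ and $s'(x_h)=\chi_h^2/f'(x_h)>0$. By the convexity in Eq. (6), $s'>0$ everywhere. We may therefore define a smooth function $U(s)$ by

$$U=-G^x_x-\tfrac12\chi^2 .$$

The Bianchi identity reads $(G^x_x)'=-\zeta\chi'\,(f'/2f+2r'/r)$, so

$$U'=\chi'\left(\frac{\zeta f'}{2f}-\zeta'\right)=-\frac{f\chi'}{2\zeta}\,s'.$$

Hence $w=f\chi'/\zeta\ge0$. This is the three-form equation, and together with Eq. (4) it gives all the Einstein equations. At the horizon, $w(0)=-2f'^2r''/(r\chi_h^2)$.

**Result 1.** *The black hole metrics of the theory (1) with $w\ge0$ are exactly those with concave $r(x)$ and $r^4h'=-2x$. Each is supported by a three-form that is regular on the event horizon, for a suitable monotone potential. The three-form is massive, $V'(0)>0$, if $r''(x_h)<0$. The potential is constant over the values of $A^2$ taken where $r''=0$.*

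### C. No hair without an instability

Now let $V$ be arbitrary, and impose no condition on $A$ at the horizons. Suppose the metric is not Einstein, so that $ws\neq0$ somewhere. Suppose also that there is neither a ghost nor a gradient instability. Then $w\ge0$, and $q(s)=w\sqrt s$ is nondecreasing in $s$ wherever $ws>0$.

Choose $x_1$ with $ws>0$, and let $I$ be the component of $\{ws>0\}$ containing it. On $I$ the field is radial and $s$ is strictly convex in $\sigma$. So $s$ increases strictly in at least one direction from $x_1$. In that direction

$$ws=q\sqrt s\ \ge\ q(s(x_1))\sqrt s\ \ge\ (ws)(x_1)>0 .\tag{8}$$

Hence $I$ extends to an end of the static region. That end cannot be an infinity, where $ws\to0$, so it is a horizon.

Let $d$ be the distance to this horizon in $\sigma$, which is finite. Concavity gives $h\ge cd$ with $c>0$. The convex function $|u|$ has a limit in $[0,\infty]$ as $d\to0$, and there are two cases.

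- If the limit is zero, then $|u|\le Cd$ and $s=u^2/h\to0$. This contradicts the growth of $s$.
- Otherwise $s\to\infty$, and Eq. (8) gives $ws\to\infty$. This is impossible on a smooth horizon, because the square of the traceless Ricci tensor is $\frac34(ws)^2$.

**Result 2.** *For every potential, a static spherical three-form black hole whose metric is not Einstein has a ghost or a gradient instability on an open shell outside the horizon.*

## IV. Gravitational perturbation

### A. Time domain: wave-like equation

By spherical symmetry it suffices to treat axisymmetric perturbations. The axial ones have the form

$$ds^2=-f\,dt^2+\frac{dx^2}f+r^2d\theta^2+\varpi^2(d\phi+a)^2,\qquad \varpi=r\sin\theta,$$

where $a$ is a small one-form on the $(t,x,\theta)$ space. Since $wB_\phi=\partial_\phi\chi=0$, Eq. (2) shows that $\partial_\phi$ is an eigenvector of the Ricci tensor. By the Kaluza–Klein reduction formula this means $d(\varpi^3\star da)=0$, with $\star$ the three-dimensional Hodge operator. The remaining equations are unchanged at first order.

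Thus $\varpi^3\star da=d\mathcal Q$ for a scalar $\mathcal Q$, which obeys $d(\varpi^{-3}\star d\mathcal Q)=0$. For $\ell\ge2$ we set $\mathcal Q=Q(t,x)\sin^4\theta\,P_\ell''(\cos\theta)$ and obtain

$$\frac{\partial_t^2Q}{hr^4}=(hQ')'-\frac{\mu^2Q}{r^4},\qquad \mu^2=(\ell-1)(\ell+2).\tag{9}$$

This equation conserves the positive energy $\int[(\partial_tQ)^2/(hr^4)+hQ'^2+\mu^2Q^2/r^4]\,dx$, so there are no growing axial modes.

With $\Psi=Q/r$ and $dr_*=dx/f$, Eq. (9) becomes $(\partial_t^2-\partial_{r_*}^2+V_{\rm eff})\Psi=0$, where $V_{\rm eff}=\mu^2h+r\,\partial_{r_*}^2(1/r)$. Using Eq. (4),

$$V_{\rm eff}=f\left[\frac{\ell(\ell+1)}{r^2}-\frac{6\mathcal M}{r^3}+\frac{ws}2\right],\qquad 3\mathcal M=r-xr'.\tag{10}$$

The variable $fh_1/r$ used in [15] is proportional to $\partial_t\Psi$ and obeys the same equation.

On Sch-dS we have $r=3M+x$, so $\mathcal M=M$ and, by Eq. (4), $ws=0$. Equation (10) is then the Regge–Wheeler potential, whatever $V$ is. The term $\Delta V$ of [15] therefore cannot arise from the action (1) on that background. A second peak requires backreaction.

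### B. Frequency domain: QNMs and response

Let the metric be Sch-dS, or Schwarzschild, outside a radius $R$, and take $\Psi\propto e^{-i\omega t}$. Let $\psi_-$ be the ingoing solution and $\psi_+\sim e^{i\omega r_*}$ the outgoing one. The latter is analytic in $\omega$ near every nonzero real frequency (see [22] for $\Lambda=0$; for $\Lambda>0$ it is a Frobenius series). Define $Y_\pm=\partial_{r_*}\ln\psi_\pm$ at $R$. The QNMs solve $Y_-=Y_+$. For real $\omega$, conservation of the Wronskian gives

$$\operatorname{Im}Y_+=\frac\omega{|\psi_+(R)|^2}.\tag{11}$$

Next add a smooth source $\mathcal S$ to the wave equation, compactly supported in $t>0$, $r>R$. We transform the retarded solution with $\int dt\,e^{i\omega t}$ on the line $\operatorname{Im}\omega=\gamma>0$. If $\partial_{r_*}\hat\Psi=b\hat\Psi$ at $R$, the exterior solution is

$$\hat\Psi=\hat\Psi_{\rm Dir}+\frac{\varphi\,j}{b-Y_+},\qquad \varphi=\frac{\psi_+}{\psi_+(R)},\qquad j=\int_R\varphi\,\hat{\mathcal S}\,dr_* .\tag{12}$$

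Here $\hat\Psi_{\rm Dir}$ is the solution that vanishes at $R$, and Green's identity shows that $j$ is its derivative there. The physical solution has $b=Y_-$.

We will need bounds on this line when $V_{\rm eff}\ge0$. Let $\varphi$ be the decaying solution on either side of $R$, normalized to 1 at $R$. Let $\beta$ be its outward derivative, so that $\beta=Y_-$ or $\beta=-Y_+$. Define

$$\|\varphi\|^2=\int\left(|\partial_{r_*}\varphi|^2+(V_{\rm eff}+|\omega|^2)|\varphi|^2\right)dr_* .$$

Multiplying the equation by $\bar\varphi$ and integrating gives

$$\operatorname{Re}(i\bar\omega\beta)=\gamma\|\varphi\|^2\ge\gamma|\omega|\sup|\varphi|^2\ge\gamma|\omega| .\tag{13}$$

Multiplying instead by a fixed cutoff function gives $|\beta|\le C|\omega|\,\|\varphi\|$, where $C$ depends only on $\gamma$ and a bound for $V_{\rm eff}$ near $R$. Combining the two,

$$\|\varphi\|\le C|\omega|^2,\qquad |\beta|\le C|\omega|^3 .\tag{14}$$

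In particular, $\varphi j$ decays faster than any power of $|\omega|$.

## V. Analytic results

### A. Behavior of the single-peak potential

Suppose that $w>0$ for all $s$ and $w+2sw_s\ge0$ for $s>0$, as for a pure mass term. Result 2 gives $ws=0$, and so $A=0$ and $\Lambda=V(0)$. The three-form stress is quadratic about this background. Both GW polarizations therefore obey the equations of general relativity.

For Sch-dS with $0\le9\Lambda M^2<1$, put $v=M/r$ and $c=\mu^2/2\ge2$. The axial and polar potentials are [23]

$$V_{\rm ax}=h\,[\ell(\ell+1)-6v],\qquad V_{\rm pol}=\frac{2hN}{(c+3v)^2},$$

$$N=c^2(c+1)-3\Lambda M^2+3c^2v+9cv^2+9v^3 .$$

The cubic $M^2h=v^2-2v^3-\Lambda M^2/3$ has three real roots $v_i$. Two of them bound the static region and lie in $[0,\frac12]$. Hence

$$\partial_v^2\ln h=-\sum_i(v-v_i)^{-2}\le-32 .$$

In addition, $\partial_v^2\ln N\le N_{vv}/N\le27/5$ and $\partial_v^2\ln(c+3v)^{-2}\le9/2$. Both potentials are thus strictly log-concave in $v$, and they vanish at the ends.

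**Result 3.** *For such a three-form potential with $V(0)\ge0$, including the massive theory, the GW response of a static spherical black hole is that of general relativity. On Sch-dS and Schwarzschild, the axial and polar potentials have exactly one peak for every $\ell\ge2$.*

### B. Behavior of the double-peak potential

#### 1. The background

Fix $M>0$ and $0\le\Lambda<1/(9M^2)$, and define

$$\Omega_c^2=\frac1{27M^2}-\frac\Lambda3,\qquad T=\frac\pi{\Omega_c}.$$

For small $\epsilon$ and $M_i$, we choose

$$r(x)=\min\left(3M_i+\frac x\epsilon,\ 3M+x\right),\qquad h(x)=-\frac\Lambda3+\int_x^\infty\frac{2\tilde x\,d\tilde x}{r(\tilde x)^4}.\tag{15}$$

The corner lies at $x_w=3\epsilon(M-M_i)/(1-\epsilon)>0$. We smooth it over $|x-x_w|<\delta$ by convolution with an even nonnegative bump function. This preserves concavity and leaves the linear pieces unchanged. We call the smoothed layer the wall.

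By Result 1, this is an exact solution. Outside the wall the metric is Sch-dS with parameters $M$ and $\Lambda$, and $V$ is constant. For $\Lambda>0$, $A^2$ diverges at the cosmological horizon, where $A$ is a massless gauge potential, as in the solution of [11,15].

Inside the wall,

$$h=\Omega^2H(z),\qquad H=1+\frac1{z^2}-\frac{2\eta}{z^3},\qquad z=\frac rL,\qquad L=\frac\epsilon\Omega,\qquad \eta=\frac{M_i}L,$$

with a constant $\Omega$. This is a Schwarzschild–AdS black hole of mass $M_i$ with a rescaled time. As $M_i,\delta\to0$, the wall radius and $\Omega$ tend to

$$R=\frac{3M}{1-\epsilon},\qquad \Omega^2=\frac{1-\epsilon^2}{R^2}-\frac{2M}{R^3}-\frac\Lambda3=\Omega_c^2+O(\epsilon).$$

In the same limit, the last term of Eq. (10) integrates across the wall to

$$\int\frac{fws}2\,dr_*=-\int\frac{fr''}r\,dx\ \longrightarrow\ \alpha\equiv\frac{f(R)}R\left(\frac1\epsilon-1\right)=\frac{3M\Omega_c^2}\epsilon+O(1).\tag{16}$$

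The potential $V_{\rm eff}$ is nonnegative. Indeed, $6\mathcal M/r\le2$ for $x\ge0$, while for $x<0$ we have $6\mathcal M/r\le3(1+r_h^2/L^2)<6$ when $\eta$ is small.

At $r=L$ we have $V_{\rm eff}\le2\ell(\ell+1)\Omega^2$. At $r=3M_i$ it equals $\mu^2\Omega^2[1+1/(27\eta^2)]$, and by Eq. (16) its maximum in the wall diverges as $\delta\to0$. There is thus a valley between two arbitrarily high peaks.

#### 2. The response of the cavity

For $\eta=0$, put $z=\tan\rho$ and $\nu=\omega/\Omega$. Then $\rho=\Omega r_*$ and $V_{\rm eff}=\Omega^2\ell(\ell+1)/\sin^2\rho$. The regular solution is

$$\psi=\sin^{\ell+1}\!\rho\ \,{}_2F_1\!\left(\tfrac{\ell+1+\nu}2,\tfrac{\ell+1-\nu}2;\ell+\tfrac32;\sin^2\rho\right).$$

The wall is at $\rho_w=\arctan(R/L)=\pi/2-O(\epsilon)$. Define $D(\omega)=\Omega\,\partial_\rho\ln\psi$ at $\rho_w$, and evaluate $Y_\pm$ at the outer edge of the wall. We claim that, at fixed $\epsilon$,

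$$Y_-\to\alpha+D\qquad\text{as }M_i,\delta\to0,\tag{17}$$

locally uniformly in complex $\omega$ away from the poles of $D$.

To prove this, let $\nu$ range over a compact set. In the interior, Eq. (9) reads

$$(HQ_z)_z+\left(\frac{\nu^2}H-\mu^2\right)\frac Q{z^4}=0 .\tag{18}$$

In the variable $\xi=z/\eta$ it keeps this form, with $H$ replaced by $\tilde H=\eta^2+\xi^{-2}-2\xi^{-3}$ and $\nu$ by $\eta\nu$. As $\eta\to0$, the ingoing Frobenius solution therefore tends to the solution of $(\tilde HQ_\xi)_\xi=\mu^2Q/\xi^4$ that is regular and equal to 1 at $\xi=2$. That solution is positive and increasing. Hence $\operatorname{Re}(\bar QQ_z)>0$ at $z=3\eta$ for small $\eta$.

For $z\ge3\eta$ we have $1/H\le3z^2$. Fix $z_1<R/L$ with $3|\nu|^2z_1^2<\mu^2$. On $[3\eta,z_1]$,

$$\partial_z\big[H\operatorname{Re}(\bar QQ_z)\big]=H|Q_z|^2+\left(\mu^2-\frac{\operatorname{Re}\nu^2}H\right)\frac{|Q|^2}{z^4}\ge0,$$

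so $|Q|$ is increasing there. Normalize $Q(z_1)=1$. Then $|Q|\le1$ on this interval, and every sequence $\eta\to0$ has a subsequence converging to a bounded solution of the $\eta=0$ equation on $(0,z_1]$. The two solutions of that equation behave as $z^{\ell+2}$ and $z^{1-\ell}$. The limit is therefore the regular one, and the convergence extends up to the wall.

The coefficients of Eq. (9) contain no derivatives of $r$, so $Q$ and $hQ'$ change by $O(\delta)$ across the wall. Since $\partial_{r_*}\ln\Psi=fQ'/Q-fr'/r$, the drop of $r'$ from $1/\epsilon$ to 1 adds $\alpha$. This proves Eq. (17).

As $\epsilon\to0$, the connection formula for ${}_2F_1$ at $\rho=\pi/2$ gives, with $\nu=\omega/\Omega_c$,

$$D\to D_c=2\Omega_c\frac{\Gamma(\frac{\ell+2+\nu}2)\Gamma(\frac{\ell+2-\nu}2)}{\Gamma(\frac{\ell+1+\nu}2)\Gamma(\frac{\ell+1-\nu}2)}=-i\Omega_c\,G_\ell(\nu)\,\frac{1+(-1)^\ell e^{i\omega T}}{1-(-1)^\ell e^{i\omega T}},\tag{19}$$

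$$G_\ell(\nu)=\frac{\prod_{k=0}^{\ell}(\nu-\ell+2k)}{\prod_{k=0}^{\ell-1}(\nu-\ell+1+2k)} .$$

The second form follows by induction. The Gamma-function expression equals $\Omega_c\nu\cot(\pi\nu/2)$ at $\ell=0$, and its values at $\ell$ and $\ell+1$ have product $\Omega_c^2[(\ell+1)^2-\nu^2]$.

#### 3. Long-lived QNMs

The positive poles of $D_c$ and their residues are

$$\omega_n=(\ell+2+2n)\Omega_c,\qquad \mathcal R_n=\frac2\pi\Omega_c^2\,G_\ell(\ell+2+2n)>0,\qquad n=0,1,\dots$$

The function $\psi$ is analytic in $\rho$ near $\pi/2$. Near $\omega_n$ we can therefore write $D=\mathcal R/(\omega-\omega_D)+D_{\rm reg}$, with real $\omega_D=\omega_n+O(\epsilon)$ and real $\mathcal R=\mathcal R_n+O(\epsilon)$. The remainder $D_{\rm reg}$ is analytic, uniformly bounded, and real on the real axis.

The condition $\alpha+D=Y_+$ becomes

$$\omega-\omega_D=-\frac{\mathcal R}{\alpha+D_{\rm reg}(\omega)-Y_+(\omega)} .$$

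For small $\epsilon$ this is a contraction, so it has a unique root near $\omega_D$. Expanding in $1/\alpha$ and using Eq. (11),

$$\operatorname{Re}\omega=\omega_n+O(\epsilon),\qquad \operatorname{Im}\omega=-\frac{\mathcal R_n\,\omega_n}{\alpha^2|\psi_+(3M;\omega_n)|^2}+O(\epsilon^3).\tag{20}$$

We now fix one smooth black hole for each $\epsilon$, in units $M=1$ and with $\gamma=1$. By Eq. (17) and Hurwitz's theorem, we can take $M_i$ and $\delta$ so small that the following hold for all $\ell,n\le1/\epsilon$:

1. $V_{\rm eff}$ is nonnegative and has the two peaks found above.
2. Each root just constructed lies at a distance less than $\epsilon^3$ from a QNM.
3. $|Y_--\alpha-D|<\epsilon$ for $\operatorname{Im}\omega=\gamma$ and $|\omega|\le1/\epsilon$.

Finally, we give the three-form a mass. Replace $r$ by $r-\tau p$ in Eq. (15), where $p=0$ for $x\ge x_w+\delta$ and $p''=\exp[-1/(x_w+\delta-x)]$ below that point. Then $r''(x_h)<0$, so $V'(0)>0$ by Result 1. The coefficients remain analytic near the horizon, so the Frobenius solution depends continuously on $\tau$. Properties 1–3 therefore persist for small $\tau>0$.

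#### 4. The echoes

Place the source and the observer at fixed radii larger than $3M$ in the static region. Let $\Psi_{\rm pr}$ be the exterior solution with $\partial_{r_*}\Psi=\alpha\Psi$ at the wall. This prompt signal does not depend on the cavity. Equation (12) gives

$$\alpha^2(\hat\Psi-\hat\Psi_{\rm pr})=-\varphi j\,\frac{\alpha^2(Y_--\alpha)}{(Y_--Y_+)(\alpha-Y_+)} .\tag{21}$$

By property 3, the right side tends pointwise to $-\varphi jD_c$ as $\epsilon\to0$. To invert the transform we need a uniform bound. Equations (13) and (14) also apply to $\beta=D$.

- For $|\omega|\le1/\epsilon$, Eq. (13) shows that $|\alpha+D-Y_+|$ and $|\alpha-Y_+|$ are at least $\gamma\alpha/|\omega|$. By property 3 and Eq. (14), the fraction in Eq. (21) is then $O(|\omega|^5)$.
- For $|\omega|>1/\epsilon$, we have $\alpha\le C|\omega|$. The fraction has modulus $\alpha^2|(Y_--Y_+)^{-1}-(\alpha-Y_+)^{-1}|$. Both denominators have modulus at least $\gamma$ by Eq. (13), so it is $O(|\omega|^2)$.

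Since $\varphi j$ decays rapidly, dominated convergence applies to the inverse transform.

It remains to invert $D_c$. By Eq. (19),

$$D_c=\hat K\sum_{k\ge0}(-1)^{k\ell}e^{ik\omega T},\qquad \hat K=-i\Omega_cG_\ell(\nu)\left[1+(-1)^\ell e^{i\omega T}\right].$$

Write $G_\ell=\nu+\sum_mc_m/(\nu-\nu_m)$, with poles $\nu_m=1-\ell,3-\ell,\dots,\ell-1$. The bracket in $\hat K$ vanishes at every $\nu_m$. The oscillating terms therefore cancel for $t>T$, and the kernel has finite duration:

$$K(t)=\delta'(t)+(-1)^\ell\delta'(t-T)-\Omega_c^2\sum_mc_me^{-i\nu_m\Omega_ct}\,\mathbf 1_{[0,T]}(t).\tag{22}$$

For $\ell=2$ the last term is $+3\Omega_c^2\cos(\Omega_ct)\,\mathbf 1_{[0,T]}$.

Let $\Phi(t)$ be the signal with transform $\varphi j$ for $R=3M$. It is the wave carried from the source to $r=3M$ and back to the observer, and it depends only on the exterior. We have shown that

$$\Psi(t)=\Psi_{\rm pr}(t)-\frac1{\alpha^2}\sum_{k\ge0}(-1)^{k\ell}\,(K*\Phi)(t-kT)+o(\epsilon^2),\tag{23}$$

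uniformly on bounded time intervals. This is our main result.

**Result 4.** *Let $M>0$ and $0\le\Lambda<1/(9M^2)$. There is a family of smooth black hole solutions of the action (1), labelled by small $\epsilon$, each for a potential with $V'\ge0$ and $V'(0)>0$. Each solution obeys the NEC, has exactly one photon sphere, and is Sch-dS with parameters $(M,\Lambda)$ outside $r=3M+O(\epsilon)$. For every fixed $\ell\ge2$, as $\epsilon\to0$:*

*(a) the axial potential has at least two peaks;*

*(b) for every fixed $n\ge0$ there is a QNM obeying Eq. (20), so that $\operatorname{Re}\omega\to(\ell+2+2n)\Omega_c$ and the lifetime grows as $\epsilon^{-2}$;*

*(c) the response to any smooth compactly supported exterior source is the echo train (23), whose terms have equal amplitude and delay*

$$T=\frac{3\sqrt3\,\pi M}{\sqrt{1-9\Lambda M^2}} .$$

The limiting frequencies and the delay depend only on $M$ and $\Lambda$. The delay is half the orbital period of light at $r=3M$ in Sch-dS. For the background of [15] one sets $\Lambda=9a_1^2/2$. For $\Lambda=0$ and $\ell=2$, the lowest of these frequencies is $M\omega=4/(3\sqrt3)\approx0.770$, and $T\approx16.3M$. The waves are confined by the abrupt change of $r'$ at the wall, which light rays cross freely.

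## VI. Conclusion

We have derived the axial GW equation of three-form black holes from the action. It has no growing modes for any potential. On Sch-dS it is the Regge–Wheeler equation, so the modified potential of [15] is not a consequence of the theory.

With backreaction, a self-interacting massive three-form does produce echoes. We classified the black hole metrics that obey the NEC and found among them solutions with an AdS cavity behind a wall near $r=3M$. Their long-lived spectrum, echo delay and echo waveform are given by Eqs. (20), (22) and (23). Arbitrarily long-lived quadrupole modes thus require neither a stable photon sphere nor a violation of the NEC.

These solutions have three limitations. The potential $V$ is reconstructed for each value of $\epsilon$. The individual echoes weaken as $\epsilon^2$ while their lifetime grows. Most importantly, the three-form has a gradient instability in the wall, where $w\sqrt s$ falls to zero, so we do not offer them as astrophysical models. Result 2 shows that no choice of $V$ removes the instability and keeps the hair. A viable model of three-form GW echoes must therefore go beyond static spherical solutions of the action (1).

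## References

[1] T. Regge and J. A. Wheeler, Phys. Rev. **108**, 1063 (1957).

[2] V. Cardoso, E. Franzin and P. Pani, Phys. Rev. Lett. **116**, 171101 (2016).

[3] R. Dong and D. Stojkovic, Phys. Rev. D **103**, 024058 (2021).

[4] G. Guo, P. Wang, H. Wu and H. Yang, arXiv:2204.00982.

[5] M. Melis, F. Corelli, R. Croft and P. Pani, arXiv:2412.14259.

[6] Y. Yang, A. Övgün, G. Lambiase, D. Liu and Z.-W. Long, arXiv:2604.02164.

[7] P. T. Leung, Y. T. Liu, W. M. Suen, C. Y. Tam and K. Young, Phys. Rev. Lett. **78**, 2894 (1997).

[8] H. Liu et al., arXiv:2104.11912.

[9] T. S. Koivisto and N. J. Nunes, Phys. Rev. D **80**, 103509 (2009).

[10] A. De Felice, K. Karwan and P. Wongjun, Phys. Rev. D **85**, 123545 (2012).

[11] B. J. Barros, B. Dănilă, T. Harko and F. S. N. Lobo, arXiv:2004.06605.

[12] F. S. N. Lobo and M. E. Rodrigues, arXiv:2606.05508.

[13] S. Bhattacharya, arXiv:1307.2213.

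[14] A. A. H. Graham and R. Jha, arXiv:1401.8203.

[15] N. Autthisin, S. Ponglertsakul and D. Samart, arXiv:2506.18815.

[16] K. A. Bronnikov, Phys. Rev. D **64**, 064013 (2001); K. A. Bronnikov and G. N. Shikin, Grav. Cosmol. **8**, 107 (2002).

[17] K. A. Bronnikov, R. A. Konoplya and A. Zhidenko, arXiv:1205.2224.

[18] A. Gomberoff, M. Henneaux, C. Teitelboim and F. Wilczek, Phys. Rev. D **69**, 083520 (2004).

[19] U. H. Danielsson, G. Dibitetto and S. Giri, arXiv:1705.10172.

[20] V. Cardoso, R. Konoplya and J. P. S. Lemos, Phys. Rev. D **68**, 044024 (2003).

[21] Z. Mark, A. Zimmerman, S. M. Du and Y. Chen, Phys. Rev. D **96**, 084002 (2017).

[22] E. W. Leaver, Phys. Rev. D **34**, 384 (1986).

[23] V. Cardoso and J. P. S. Lemos, Phys. Rev. D **67**, 084020 (2003).
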